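\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ld}{\Lambda^{\vee}}
\newcommand{\vv}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pf}{{\em Proof}}
\newcommand{\pfof}[1]{{\em Proof of #1}}

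\begin{document}
\title[Pseudo-automorphisms and the Kummer double solid]{Pseudo-automorphisms of a rational threefold and the Kummer double solid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The blow-up of $\PP^3$ at $6$ very general points and the $15$ lines joining them has a Jacobian Kummer surface as its anticanonical divisor. Z.~He proved that $45$ classical involutions of this surface extend to pseudo-automorphisms of the threefold. We give a short proof: on the dual Kummer quartic each involution is a standard Cremona transformation, which lifts to the double cover of $\PP^3$ branched along that quartic. We also give a short proof of He's description of the group generated by these involutions and $120$ of Keum's automorphisms, and of its fundamental domain.
\end{abstract}
\maketitle

\section{Introduction}
A {\em pseudo-automorphism} of a smooth complex projective variety is a birational self-map which is an isomorphism in codimension $1$. To check that a given Cremona transformation induces one on a given blow-up of $\PP^3$, one usually has to follow every contracted surface and every exceptional divisor in coordinates.

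Let $X$ be the blow-up of $\PP^3$ at six very general points $p_0,\dots,p_5$, and then along the $15$ lines $\overline{p_ip_j}$. Write $H$ for the hyperplane class, $E_i$ and $E_{ij}$ for the exceptional divisors, and $R\subset X$ for the proper transform of the twisted cubic through the six points. He and Yang \cite{HY} showed that $X$ has a unique anticanonical divisor $S$, a Jacobian Kummer surface of Picard number $17$, so that restriction defines a homomorphism $u:\PsAut(X)\to\Aut(S)$. They found $120$ of Keum's automorphisms \cite{Keum} in the image of $u$.

He \cite{He} then lifted $45$ involutions $z_g$, said to be of {\em HG-type}. Each is the product of a translation and the Hutchinson-G\"opel involution of a G\"opel tetrad $g$ ``of type 1''. Such a tetrad determines a set $g'$ of four of the $15$ lines, forming a quadrilateral. The definitions are recalled in Section \ref{kummer}. Our main purpose is to give a simpler proof of this result.

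\begin{theorem}[He]\label{main}
For each of the $45$ G\"opel tetrads $g$ of type 1, there is an involution $\phi_g\in\PsAut(X)$ with $u(\phi_g)=z_g$. It is induced by the complete linear system of
\[D_g=5H-2\sum_{i=0}^5E_i-2\sum_{\beta\in g'}E_\beta.\]
\end{theorem}

The proof in \cite{He}, which follows the method of \cite{HY}, starts from $\vv{D_g}$. It finds bases of quintics, shows that six points in the target are projectively equivalent to the $p_i$, composes the map with itself, and computes Jacobian determinants on several blow-ups to see that no divisor is contracted. The Torelli theorem then identifies the restriction to $S$.

We start from $z_g$ instead. The quadrics through the six points give a map $X\to\PP^3$ of degree $2$, ramified along $S$ and branched along the dual Kummer quartic. On this quartic $z_g$ is a standard Cremona transformation centered at four singular points. As it preserves the branch surface, it lifts to the double cover, and the lift is by construction a pseudo-automorphism extending $z_g$. The class $D_g$ is read off afterwards. Both ingredients are classical: the double cover \cite{Hudson,SR}, and the invariance of a Kummer quartic under Cremona transformations \cite{Hutchinson}. The closest use of the double cover that we know is by Cheltsov \cite{Cheltsov}, who lifts the {\em linear} symmetries of the quartic.

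The remaining theorems of \cite{He} concern only the surface, and we prove them as well.

\begin{theorem}[He]\label{group}
Let $G\subset\Aut(S)$ be generated by the $45$ HG-type involutions and the $120$ Keum automorphisms above. Put $b=K_X|_S$, let $A\subset\NS(S)$ be the orthogonal complement of $b$ and $R$, and denote stabilizers by subscripts.
\begin{enumerate}
\item $G=\Aut(S)_A=\Aut(S)_b\cap\Aut(S)_R$.
\item $G$ acts on $\Nef(S)\cap A$ with a rational polyhedral fundamental domain $\Omega$. The $45+120$ generators correspond to $45+120$ distinct facets of $\Omega$, and every other facet is cut out by a $(-2)$-curve.
\end{enumerate}
\end{theorem}

Here we keep the framework of \cite{He}: the cone $\Omega$ is He's slice of Kond\=o's polyhedron, and the minimization argument is Kond\=o's \cite[7.3]{Kondo}. Four linear identities replace the case-by-case dimension estimates for the faces and the rank computation for $\dim\Omega$. No result of \cite{He} is used in our proofs.

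Structure of this paper: Section \ref{kummer} collects the known facts about $S$ that we need. Section \ref{lift} proves Theorem \ref{main}. Section \ref{gen}, which is independent of Section \ref{lift}, proves Theorem \ref{group}.

\section{Kummer surfaces}\label{kummer}
\subsection{Nodes and tropes}
We refer to \cite{Keum,Kondo} for the following. The surface $S$ is the minimal resolution of a Kummer quartic, whose hyperplane class we call $\Lambda$. The lattice $\NS(S)=\Pic(S)$ is generated by two families of $16$ disjoint $(-2)$-curves, the {\em nodes} $N_\alpha$ and the {\em tropes} $T_\alpha$. The index $\alpha$ runs through the group $(\Z/2\Z)^4$ consisting of $0$ and the unordered pairs $ij$ in $\{0,\dots,5\}$, where $ij+jk=ik$ and $ij+kl=mn$ for distinct letters. With the convention $00=0$, put $I=\{00,01,\dots,05\}$ and $N_i=N_{0i}$. Then $\Lambda^2=4$, $\Lambda\cdot N_\alpha=0$, and
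\begin{equation}\label{trope}
2T_\beta\sim\Lambda-\sum_{\alpha\in\beta+I}N_\alpha .
\end{equation}
We set
\[c=2\Lambda-\sum_\alpha N_\alpha,\qquad \Ld=\Lambda+c,\]
so that $\Lambda\cdot T_\beta=c\cdot N_\alpha=2$, $c\cdot T_\beta=-2$, $c\cdot\Lambda=8$ and $c^2=-16$.

The {\em translation} $t_\alpha$ fixes $\Lambda$ and adds $\alpha$ to the indices of nodes and tropes. The {\em switch} $\sigma$ exchanges $N_\alpha$ with $T_\alpha$ and $\Lambda$ with $\Ld$; in particular $\sigma(c)=-c$. Together they generate a group $(\Z/2\Z)^5$, which acts simply transitively on the $32$ curves.

By \cite[\S4 and Prop.~5.1]{HY}, the labels can be chosen so that
\begin{equation}\label{res}
R=T_0,\qquad E_i|_S=N_i,\qquad E_{ij}|_S=T_{ij},\qquad M|_S\sim\Ld,
\end{equation}
where $M:=2H-\sum_iE_i$. As $K_X=-2M+\sum E_{ij}$, summing (\ref{trope}) over $\beta$ gives $b=c-R$.

\subsection{Hutchinson-G\"opel involutions}
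A {\em G\"opel tetrad} is a set $g$ of four nodes, no three of which meet a common trope. Of the $60$ tetrads, $45$ meet $I$ in two elements (type 1) and $15$ are disjoint from $I$ (type 2). Put $r_g=\Lambda-\sum_{\alpha\in g}N_\alpha$. The tetrads of type 1, and the associated quadrilaterals, are
\begin{equation}\label{tetrad}
g=0i+\{0,ij,km,ln\},\qquad g'=\{kl,lm,mn,nk\},
\end{equation}
where $\{i,j,k,l,m,n\}=\{0,\dots,5\}$. The nodes of $g$ that meet $R$ are $N_i$ and $N_j$. The four sets $\beta+I$, $\beta\in g'$, miss $g$ and cover its complement twice, so (\ref{trope}) gives
\begin{equation}\label{selfdual}
r_g\sim\Ld-\sum_{\beta\in g'}T_\beta .
\end{equation}

The {\em Hutchinson-G\"opel involution} $\varphi_g$ is induced by a Cremona transformation centered at $g$ \cite{Hutchinson}. Its action is given in \cite[5.2]{Keum} and \cite[5.1]{Kondo}. It adds $2r_g$ to $\Lambda$, and adds $r_g$ to $N_\alpha$ for $\alpha\in g$ and to $T_\beta$ for $\beta\in g'$. It permutes the other twelve nodes, and it exchanges the two tropes meeting any two given nodes of $g$; for instance, it exchanges $T_0$ and $T_{ij}$. It commutes with the translations that preserve $g$ \cite[\S6]{Ohashi}.

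\begin{defi}
For $g$ as in (\ref{tetrad}), the {\em HG-type involution} is $z_g=\varphi_g\circ t_{ij}$.
\end{defi}

Writing $\bar\alpha=\alpha+ij$, we thus have $z_g(R)=R$ and
\begin{equation}\label{zg}
z_g(\Lambda)\sim\Lambda+2r_g,\qquad z_g(N_\alpha)\sim N_{\bar\alpha}+r_g,\qquad z_g(T_\beta)\sim T_{\bar\beta}+r_g
\end{equation}
for $\alpha\in g$ and $\beta\in g'$. The other nodes are permuted, and so are the other tropes. In particular $z_g(c)=c$.

\subsection{Keum's automorphisms}\label{keum}
This paragraph is needed only for Theorem \ref{group}. A {\em Weber hexad} is a set $w$ of six nodes, no four of which meet a common trope or form a G\"opel tetrad. Of the $192$ hexads, $120$ meet $I$ in three elements (type 1) and $72$ meet it in one (type 2). Put $r_w=3\Lambda-2\sum_{\alpha\in w}N_\alpha$.

Keum's automorphism $z_w$ sends $\Lambda$ to $\Lambda+2r_w$. It sends the $16$ nodes to the ten nodes outside $w$ and the six classes $2\Lambda-N_\alpha-\sum_{\gamma\in w}N_\gamma$, $\alpha\in w$; see \cite[\S6]{Keum} and \cite[\S6]{Kondo}. Summing, we get $z_w(c)=c$. The $120$ automorphisms in Theorem \ref{group} are the $z_w$ of type 1, normalized as in \cite{HY} so that $z_w(R)=R$.

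\section{HG-type pseudo-automorphisms}\label{lift}
\subsection{The threefold as a double cover}
We use the following classical fact; see \cite{SR,Prokhorov} and the introduction of \cite{Cheltsov}.

\begin{theorem}\label{solid}
Let $Y$ be the blow-up of $\PP^3$ at six general points. Then $\vv{M}$ defines a morphism which factors as $Y\to V\to\PP^3$. The second map is the double cover branched along a quartic $K$ with $16$ ordinary double points. The first is a small resolution, contracting the $15$ lines and $R$ onto the $16$ double points of $V$.
\end{theorem}

Let $q_{ij}$ and $q_0$ be the singular points of $K$ that are the images of the lines and of $R$. Let $P$ be the blow-up of $\PP^3$ at these $16$ points, with hyperplane class $h$ and exceptional planes $e_\beta$. Let $Z$ be the blow-up of $X$ along $R$, with exceptional divisor $E_R$.

Blowing up the exceptional curve of a small resolution of an ordinary double point gives the blow-up of that point. So $Z$ is the blow-up of $V$ at its double points. The local equation $v^2=x^2+y^2+z^2$ of $V$ then shows that we have a finite double cover
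\[\pi:Z\to P,\qquad \pi^*h=M,\quad \pi^*e_{ij}=E_{ij},\quad \pi^*e_0=E_R,\]
branched along the proper transform of $K$. Call its covering involution $\iota$. The quadric $E_R\cong\PP^1\times\PP^1$ is the double cover of the plane $e_0$ branched along a conic, so $\iota$ exchanges its two rulings.

The branch divisor has class $4h-2\sum e_\beta=-K_P$. By the Hurwitz formula the ramification divisor is anticanonical, so its image in $X$ is $S$. We may therefore identify both divisors with $S$, and $\iota$ is the identity on $S$. By (\ref{res}),
\[h|_S\sim\Ld,\qquad e_\beta|_S=T_\beta .\]
These classes are pairwise orthogonal with nonzero squares, so $\Pic(P)\to\Pic(S)$ is injective. Since $h^0(\Ld)=h^0(\Lambda)=4$, every member of $\vv{\Ld}$ is cut out by a plane. Since $\Ld$ has even degree on all nodes and tropes, $K$ contains no line.

\subsection{The Cremona transformation and its lift}
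Fix $g$ as in (\ref{tetrad}), and write $z=z_g$.

\begin{lemma}\label{cremona}
There are six curves in $P$, disjoint from $S$ and $e_0$, such that $z$ extends to a regular involution $\tau$ of their complement $P^\circ$. Moreover $\tau(e_0)=e_0$.
\end{lemma}
\pf. Let $\beta,\gamma$ run through $g'$. By (\ref{selfdual}) and (\ref{zg}), the irreducible curve $C_\beta:=z(T_{\bar\beta})$ has class $\Ld-\sum_{\gamma\ne\beta}T_\gamma$. So there is a linear form $y_\beta$ whose divisor on $S$ is
\[\dv(y_\beta)=C_\beta+\sum_{\gamma\ne\beta}T_\gamma .\]
As $C_\beta\neq T_\beta$, the form $y_\beta$ vanishes at $q_\gamma$ exactly when $\gamma\ne\beta$. Thus the four $y_\beta$ are coordinates on $\PP^3$, with the $q_\beta$ as coordinate points. The involution $z$ exchanges $C_\gamma$ and $T_{\bar\gamma}$, so
\[z^*\dv(y_\beta)+\dv(y_{\bar\beta})=\sum_{\gamma}(C_\gamma+T_\gamma)\]
does not depend on $\beta$. Hence the four sections $y_{\bar\beta}\cdot z^*y_\beta$ are proportional. In other words, $z$ is the restriction to $K$ of a standard Cremona transformation
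\[\tau:[y_\beta]_{\beta\in g'}\mapsto[\lambda_\beta/y_{\bar\beta}]_{\beta\in g'},\qquad\lambda_\beta\ne0 .\]
Its square is linear and is the identity on $K$, so $\tau^2=\id$.

On the blow-up of $\PP^3$ at the four coordinate points, $\tau$ is an automorphism of the complement of the proper transforms of the six coordinate lines. The proper transform $K_1$ of $K$ contains none of these six curves and has degree $4-2-2=0$ on each, so it is disjoint from them. Therefore $\tau$ restricts to an automorphism of $K_1$ and permutes its twelve singular points. Blowing these up, we get an automorphism of $P^\circ$. It preserves $e_0$ because $z(T_0)=T_0$.\qed

\begin{prop}\label{exists}
There is an involution $\phi\in\PsAut(X)$ with $u(\phi)=z$.
\end{prop}
\pf. Since $P\setminus P^\circ$ has codimension $2$, the group $\Pic(P^\circ)$ is torsion-free and the regular functions on $P^\circ$ are constant. So the double cover $Z^\circ:=\pi^{-1}(P^\circ)$ of $P^\circ$ is determined up to isomorphism by its branch divisor $S$. As $\tau(S)=S$, it follows that $\tau$ has two lifts to automorphisms of $Z^\circ$, differing by $\iota$. Both preserve $E_R$ and restrict to $z$ on $S$.

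Exactly one of the lifts preserves each ruling of $E_R$; call it $\phi$. Then $\phi^2\in\{\id,\iota\}$ preserves each ruling, so $\phi^2=\id$. Finally, $\phi$ is an automorphism of $Z^\circ\setminus E_R$, which is the complement in $X$ of finitely many curves.\qed

\subsection{The complete linear system}
We view $\Pic(X)$ as a subgroup of $\Pic(Z)$ and compute the action of $\phi$ on $Z$. Restricting to $Z\setminus E_R$ gives the same formulas on $X$. Put
\[L=M-\sum_{\beta\in g'}E_\beta,\]
so that $L|_S\sim r_g$ by (\ref{selfdual}). The formula $\tau^*h=3h-2\sum_{\beta\in g'}e_\beta$ for a standard Cremona transformation pulls back to
\begin{equation}\label{phiM}
\phi^*M\sim M+2L .
\end{equation}

\begin{lemma}\label{points}
We have $\phi^*E_i\sim E_j+L$ and $\phi^*E_j\sim E_i+L$, and $\phi$ permutes $E_k,E_l,E_m,E_n$.
\end{lemma}
\pf. Let $s\in\{0,\dots,5\}$ and let $F$ be the prime divisor $\phi^*E_s$. Since $S\subset Z^\circ$, we have $F|_S=z(N_s)$. We define an effective divisor $F'$, pulled back from $X$, and show that $F=F'$.

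As $z$ fixes $R$ and permutes the nodes outside $g$, it permutes $N_k,N_l,N_m,N_n$. For $s\ne i,j$ let $F'=E_{s'}$, where $z(N_s)=N_{s'}$. The quadrics containing the quadrilateral $g'$ form a pencil, so one of them passes through $p_i$. This means that
\[E_j+L=2H-E_i-(E_k+E_l+E_m+E_n)-\sum_{\beta\in g'}E_\beta\]
is effective. Take $F'\in\vv{E_j+L}$ if $s=i$, and likewise $F'\in\vv{E_i+L}$ if $s=j$.

In each case $F'$ does not contain $S$, and by (\ref{zg}) $F'|_S$ is linearly equivalent to the $(-2)$-curve $z(N_s)$. So $F'|_S=F|_S$ as divisors. Since $\pi^*\pi_*=\id+\iota^*$ and $\iota$ is trivial on $S$, the divisors $\pi_*F$ and $\pi_*F'$ both cut out $2z(N_s)$ on $S$. They are linearly equivalent, because $\Pic(P)\to\Pic(S)$ is injective, and their degree in $\PP^3$ is $\frac12\,z(N_s)\cdot\Ld\in\{1,3\}$. If they were distinct, some member of the pencil that they span would contain the quartic $K$, which is impossible. Hence $F+\iota^*F=F'+\iota^*F'$, so $F'$ is $F$ or $\iota^*F$.

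Let $\ell$ be a fiber of $E_R\to R$. Then $F'\cdot\ell=0$. The curve $\phi(\iota(\ell))$ belongs to the other ruling, so
\[\iota^*F\cdot\ell=E_s\cdot\phi(\iota(\ell))=E_s\cdot R=1 .\]
Therefore $F'=F$.\qed

\medskip
\pfof{Theorem \ref{main}}. Let $\phi_g$ be the involution of Proposition \ref{exists}. Since $2H=M+\sum_sE_s$, formula (\ref{phiM}) and Lemma \ref{points} give $2\phi_g^*H\sim2H+4L$. Thus $\phi_g^*H\sim H+2L=D_g$. Being an isomorphism in codimension $1$, $\phi_g$ identifies $H^0(X,H)$ with $H^0(X,D_g)$. So its composition with the blow-down $X\to\PP^3$ is given by the complete linear system $\vv{D_g}$. The $45$ classes $D_g$ are distinct, hence so are the $\phi_g$.\qed

\begin{remark}
The covering involution $\iota$ preserves $Z\setminus E_R=X\setminus R$. It is therefore a nontrivial pseudo-automorphism of $X$ with $u(\iota)=\id$, and the injectivity of $u$ stated in \cite[Prop.~1.1]{He} does not hold. The reason is that $\iota$ is not regular along $R\subset S$, so pulling back by $\iota$ need not commute with restriction to $S$. This is why a choice of lift was needed above. Theorems \ref{main} and \ref{group} are not affected.
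\end{remark}

\section{The group generated by HG-type and Keum's automorphisms}\label{gen}
\subsection{Kond\=o's polyhedron}
Let $\Delta$ be the set of the $316$ classes
\[N_\alpha,\quad T_\alpha,\quad\Lambda-2N_\alpha,\quad\sigma(\Lambda-2N_\alpha),\quad r_g,\quad r_w,\]
with $g$ and $w$ of both types, and let $D'=\{x\in\NS(S)_\R\mid x\cdot r\ge0\text{ for all }r\in\Delta\}$. As in \cite{He}, we rely on the following result of \cite[\S\S4--7]{Kondo}; see also \cite[\S3]{Kumar} and \cite[\S\S3--4]{DS}.

\begin{theorem}[Kond\=o]\label{kondo}
The cone $D'$ is contained in $\Nef(S)$. If $f\in\Aut(S)$ and $f(\Int D')$ meets $\Int D'$, then $f$ lies in the group generated by the translations and the switch.
\end{theorem}

\subsection{Faces of the fundamental domain}
Let $\Delta_1\subset\Delta$ consist of the $45+120$ classes $r_g$ and $r_w$ of type 1. For $r\in\Delta_1$, write $z_r$ for the corresponding generator of $G$. By Section \ref{kummer},
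\begin{equation}\label{zr}
z_r(\Lambda)=\Lambda+2r,\qquad z_r(c)=c,\qquad z_r(R)=R .
\end{equation}
Since $A=\{c,R\}^\perp$, this implies $r\in A$. Define $\Omega\subset A_\R$ by the inequalities $x\cdot r\ge0$ for $r\in\Delta_1$, and $x\cdot C\ge0$ for the $31$ nodes and tropes $C\ne R$. Its interior is taken in $A_\R$.

\begin{lemma}\label{faces}
\begin{enumerate}
\item The class $a=7\Lambda+3c+4R$ lies in $\Int\Omega$.
\item $\Omega=D'\cap A_\R$, and $x\cdot r>0$ for all $x\in\Int\Omega$ and $r\in\Delta\setminus\{R\}$.
\item The classes in $\Delta_1$ cut out $165$ distinct facets of $\Omega$.
\end{enumerate}
\end{lemma}
\pf. (1). We have $a\cdot c=a\cdot R=0$, $a\cdot N_\alpha\ge6$, $a\cdot T_\beta=8$ for $\beta\neq0$, and $a\cdot r=7\Lambda\cdot r>0$ for $r\in\Delta_1$.

(2). Let $J$ be the complement of $I$, so that $c-2R=\Lambda-\sum_{\gamma\in J}N_\gamma$. For $g$ and $w$ of type 2, with $w\cap I=\{\delta\}$, we have
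\begin{align*}
\sigma(\Lambda-2N_\alpha)&=c+\sum_{\gamma\in\alpha+I}N_\gamma, &
r_g&=(c-2R)+\sum_{\gamma\in J\setminus g}N_\gamma,\\
\Lambda-2N_\alpha&=-c+\sum_{\gamma\in\alpha+I}T_\gamma, &
r_w&=(\Lambda-2N_\delta)+2(c-2R)+2\sum_{\gamma\in J\setminus w}N_\gamma .
\end{align*}
The two identities on the left follow from (\ref{trope}) and its image under $\sigma$; those on the right are immediate. Modulo $c$ and $R$, each of these classes is thus a nonempty sum of nodes and tropes other than $R$. So it is nonnegative on $\Omega$ and positive on $\Int\Omega$.

(3). Let $r\in\Delta_1$. It suffices to show that $x=a+7r\in A$ is orthogonal to $r$ and satisfies all the other defining inequalities strictly. We have $2x=a+z_r(a)$, and $z_r(a)$ is nef by (2) and Theorem \ref{kondo}. So $x\cdot C>0$ for the $31$ curves $C$. For $r'\in\Delta_1$ we have $x\cdot r'=7(\Lambda\cdot r'+r\cdot r')$, where $\Lambda\cdot r_g=4$, $\Lambda\cdot r_w=12$, and
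\[r_{g_1}\cdot r_{g_2}=4-2\vv{g_1\cap g_2},\quad r_g\cdot r_w=12-4\vv{g\cap w},\quad r_{w_1}\cdot r_{w_2}=36-8\vv{w_1\cap w_2}.\]
As no Weber hexad contains a G\"opel tetrad, $x\cdot r'$ is zero for $r'=r$ and positive otherwise.\qed

\subsection{Generators of $\Aut(S)_A$}
\begin{lemma}\label{disjoint}
If $f\in\Aut(S)_A$ and $f(\Int\Omega)$ meets $\Int\Omega$, then $f=\id$.
\end{lemma}
\pf. Suppose $x$ and $f(x)$ lie in $\Int\Omega$. By Lemma \ref{faces}(2), for small $\varepsilon>0$ both $x-\varepsilon R$ and $f(x)-\varepsilon R$ lie in $\Int D'$. In particular $x-\varepsilon R$ is ample, so $x\cdot C>\varepsilon R\cdot C\ge0$ for every irreducible curve $C\ne R$. Since $f(R)$ is orthogonal to $f(A)=A$, we get $f(R)=R$. Hence $f(x-\varepsilon R)=f(x)-\varepsilon R$. By Theorem \ref{kondo}, $f$ lies in a group acting freely on the set of nodes and tropes. It fixes $R$, so $f=\id$.\qed

\medskip
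\pfof{Theorem \ref{group}}. By Lemma \ref{faces}, $\Omega$ is a rational polyhedral cone in $\Nef(S)\cap A_\R$ with the stated facets. Let $x$ lie in $\Nef(S)\cap A$, or more generally in the convex cone spanned by this set. The numbers $z(x)\cdot\Lambda$, $z\in G$, are nonnegative integer combinations of finitely many positive reals. So there is a point $y$ of least degree $y\cdot\Lambda$ in the orbit $Gx$. For $r\in\Delta_1$, (\ref{zr}) gives
\[y\cdot\Lambda\le z_r^{-1}(y)\cdot\Lambda=y\cdot\Lambda+2\,y\cdot r .\]
As $y$ is nef and lies in $A_\R$, we conclude that $y\in\Omega$. By (\ref{zr}) and $b=c-R$,
\[G\subset\Aut(S)_b\cap\Aut(S)_R\subset\Aut(S)_A ,\]
so Lemma \ref{disjoint} shows that the translates of $\Omega$ by distinct elements of $G$ have disjoint interiors. This proves (2).

Now let $f\in\Aut(S)_A$. By (2) there is $z\in G$ with $zf(a)\in\Omega$. The set $zf(\Int\Omega)$ is a neighborhood of this point in $A_\R$, so it meets $\Int\Omega$. Lemma \ref{disjoint} gives $zf=\id$. Hence $f\in G$, which proves (1).\qed

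\end{document}
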